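\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bc}{{\bf c}}
\newcommand{\bd}{{\bf d}}
\newcommand{\cd}{\bc\bd}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\Pyr}{\operatorname{Pyr}}
\newcommand{\sm}{{\smallsetminus}}

\begin{document}
\title{The Murai--Nevo conjecture for large polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai and Nevo conjectured that the coefficients of the $\cd$-index of a Gorenstein* poset form the Hilbert function of a standard multigraded algebra. Karu proved this for simplicial spheres. We prove it for all but finitely many combinatorial types of convex polytopes in each dimension, with no assumption on their faces. The algebra comes from a coloured simplicial complex, which we assemble from products of vertex sets by sweeping the polytope.
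\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Billera, Lee and Stanley \cite{BilleraLee, Stanley}, the $g$-vector of a simplicial polytope is the Hilbert function of a standard graded algebra. This article concerns an analogous statement for the flag numbers of arbitrary polytopes.

Let $P$ be an Eulerian poset of rank $n+1$, such as the face lattice of an $n$-dimensional polytope. For $S\subset\{1,\ldots,n\}$ let $f_S$ count the chains with rank set $S$. Put $\Psi_P=\sum_S f_S\, w_1\cdots w_n$, where $w_i={\bf b}$ for $i\in S$ and $w_i={\bf a}-{\bf b}$ otherwise. Then $\Psi_P$ is a polynomial in the noncommuting variables $\bc={\bf a}+{\bf b}$ and $\bd={\bf ab}+{\bf ba}$, called the $\cd$-index \cite{BayerKlapper}. Its coefficients are nonnegative for polytopes \cite{Stanley2} and for Gorenstein* posets \cite{Karu}.

A $\cd$-monomial of degree $n$ is determined by the set $S$ of positions at which a letter $\bd$ begins. For example, $\bc\bd\bd\bc$ has $S=\{2,4\}$. These sets are the subsets of $\{1,\ldots,n-1\}$ without consecutive elements, and we call them {\em types}. Write $\alpha_S$ for the coefficient of the monomial and $v_S\in\ZZ^n$ for the indicator vector of $S$.

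\begin{conjecture}[Murai--Nevo]\label{conj-main}
For every Gorenstein* poset of rank $n+1$ there is a standard $\ZZ^n$-graded algebra $A$ with $\dim A_{v_S}=\alpha_S$ for all types $S$, and with $A_v=0$ in all other degrees.
\end{conjecture}

This is Conjecture~4.3 of \cite{MuraiNevo}, in the form given by Karu \cite{KaruM}. Murai and Nevo proved it for $n\leq 5$. Karu proved it for Gorenstein* simplicial complexes, and hence for simplicial and for simple polytopes. Two of its numerical consequences are known more generally. The inequality $\alpha_S\leq\prod_{i\in S}\alpha_{\{i\}}$ holds for all Gorenstein* posets \cite{MuraiYanagawa}, and $\alpha_{S\sqcup T}\leq\alpha_S\alpha_T$ holds for shellable ones \cite{KaruM}. As noted in \cite{KaruM}, such inequalities do not suffice to produce an algebra.

We remove the simplicial hypothesis for all large polytopes.

\begin{theorem}\label{thm-main}
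For every $n$ there is a number $N_n$ such that Conjecture~\ref{conj-main} holds, over any field, for every $n$-dimensional convex polytope with at least $N_n$ faces.
\end{theorem}

Thus at most finitely many combinatorial types of polytopes in each dimension can violate the conjecture. The number $N_n$ is effective but very large. Our method does not decide the remaining polytopes, and since it uses convexity, it does not apply to general Gorenstein* posets.

We construct sets $\cV_1,\ldots,\cV_{n-1}$ and, for each nonempty type $S$, a set
\[ \Delta_S\subset\prod_{s\in S}\cV_s,\qquad |\Delta_S|=\alpha_S,\]
such that $\Delta_T$ projects into $\Delta_S$ whenever $S\subset T$. This is a coloured simplicial complex. Its Stanley--Reisner ring modulo the squares of the variables is the algebra $A$.

The idea is to take $\Delta_T$ inside a few boxes, that is, products of vertex sets, whose projections are much smaller than the numbers $\alpha_S$. This is not always possible. For the join of two $m$-gons we have $\alpha_{\{1,4\}}\sim\frac12\alpha_{\{1\}}\alpha_{\{4\}}$. We show that the only obstruction is a face through which many chains pass. Such chains are counted precisely, by products of subsets of $\Delta_I$ and $\Delta_J$, where $I$ and $J$ are the parts of $T$ below and above the face.

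Sections~2 and~3 express the numbers $\alpha_S$ in terms of chains. Section~4 estimates what is left of $\alpha_S$ when some faces are removed. Section~5 produces the boxes, and Section~6 assembles the complex.

\section{Sweeping a polytope}

From now on $P$ is an $n$-polytope with $N$ faces, and $\rho(x)=\dim x+1$ is the rank of a face. We use lattice notation, with $\hat0=\emptyset$ and $\hat1=P$, and $f_j$ counts faces of rank $j$. Let $\up(F)$ be the number of faces covering $F$, and $\dn(F)$ the number of facets of $F$. The function $\dn$ increases with $F$, and $\up$ decreases. Constants in $\lesssim$ and $O(\cdot)$ depend only on $n$. We omit braces around singletons.

We write $\alpha_S(F,G)$ for the coefficients of the interval $[F,G]$, and $\alpha_S(y)=\alpha_S(\hat0,y)$. Ranks are always measured in $P$, and $\alpha_S(y)=0$ if $\rho(y)-1\in S$. Passing to the dual polytope replaces each $s\in S$ by $n-s$, so every statement below has a dual.

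For a function $\varphi$ on the faces, put
\[ \tilde D_j\varphi(y)=\sum_{w\leq y,\ \rho(w)>j}(-1)^{\rho(w)-j-1}\varphi(w),\qquad D_j\varphi=\tilde D_j\varphi-\varphi.\]
Let $D_S$ and $\tilde D_S$ be the compositions over $j\in S$, with the smallest $j$ applied first. By \cite{EhrenborgReaddy}, the sum $\sum_{\hat0<w<y}\Psi_{[\hat0,w]}\otimes\Psi_{[w,y]}$ is the image of $\Psi_{[\hat0,y]}$ under the derivation $\bc\mapsto 2(1\otimes 1)$, $\bd\mapsto\bc\otimes1+1\otimes\bc$. Hence, if $U\cup j$ is a type with largest element $j\notin U$, and $j<r<\rho(y)$, then
\[ \sum_{w<y,\ \rho(w)=r}\alpha_U(w)=\alpha_{U\cup(r-1)}(y)+\alpha_{U\cup r}(y)+2\alpha_U(y).\]
Alternating summation over $r$ gives, for $\rho(y)>\max S$,
\begin{equation}\label{eq-D}
D_S1(y)=\alpha_S(y),\qquad \tilde D_S1(y)=\sum_{U\subset S}\alpha_U(y).
\end{equation}

The next two lemmas recast Lee's sweep \cite{Lee}, which is dual to Stanley's shelling argument \cite{Stanley2}. A {\em height} on a polytope is a linear function taking distinct values at the vertices.

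\begin{lemma}\label{lem-sweep}
Let $Q$ be a polytope with a height $h$. For each face $\tau$ of positive dimension one can choose a facet $\pi(\tau)$ containing its lowest vertex, and for each nonempty proper face $x$ a realization $Q_x$ of $Q/x$ with a height, so that the following hold. Call $\tau$ an {\em ascent} of $x$ if $\pi(\tau)=x$.
\begin{enumerate}
\item The ascents of $x$ are the vertices of $Q_x$ above some level.
\item If $\tau$ is an ascent of $x$, then the ascents of $\tau$ are the edges of $Q_x$ with lowest vertex $\tau$.
\item For $x<y$, all covers of $x$ in $y$ are ascents if and only if $x=\pi^k(y)$ for some $k$.
\item The faces of each rank can be ordered so that $\pi(\tau)$ is always the first facet of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex $v$, let $Q_v$ be a generic hyperplane section cutting off $v$, with the height $h$, and apply induction to $Q_v$. If $\tau$ has lowest vertex $v$, put $\pi(\tau)=v$ when $\tau$ is an edge, and take $\pi(\tau)$ from $Q_v$ otherwise. If $x>v$ has lowest vertex $v$, put $Q_x=(Q_v)_x$.

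Suppose that such an $x$ contains the lowest vertex of $y\cap Q_v$, where $y>x$. That vertex is higher than $v$, so $v$ is the lowest vertex of $y$. Thus $x=\pi^k(y)$ holds in $Q$ if and only if it holds in $Q_v$. Statements (1)--(3) follow by induction, being clear for $x=v$. For (4), order the faces by their lowest vertices $v$, and break ties in $Q_v$.
\end{proof}

Suppose that the nonempty faces of $Q$ are identified with an upper set in the face lattice of $P$. A {\em region} is the set of faces of such a $Q$ whose lowest vertex lies in a prescribed set. For a face $x$ of $Q$ and an ascent $\tau$ of $x$, define the following sets of faces $y>x$, viewed as faces of $Q_x$:
\begin{align*}
H_x&=\{y: \text{some vertex of $y$ is an ascent}\},\\
G_x&=\{y: \text{all vertices of $y$ are ascents}\},\\
R_x&=H_x\sm G_x,\\
B_\tau&=\{y:\text{$\tau$ is the highest vertex of $y$}\}.
\end{align*}
All four are regions. For $H_x$ and $B_\tau$ we reverse the height on $Q_x$. The set $R_x$, if nonempty, consists of all nonempty faces of a hyperplane section of $Q_x$. We call it a {\em slice} and give it any height. By Lemma~\ref{lem-sweep},
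\begin{equation}\label{eq-B}
H_x=\bigsqcup_{\pi(\tau)=x}B_\tau,\qquad [\tau,\hat1]=B_\tau\sqcup H_\tau.
\end{equation}

\begin{lemma}\label{lem-region}
Let $\Omega$ be a region of $Q$, and let $j$ be at least the rank $j_0$ of the vertices of $Q$. On faces of rank greater than $j$,
\[ \tilde D_j1_\Omega=\sum_x 1_{H_x},\qquad D_j1_\Omega=\sum_x1_{R_x},\]
where $x$ runs over the faces of rank $j$ in $\Omega$. For a face $L$, the number of such $x\leq L$ with no ascent in $L$ is at most $f_{j-1}(\Omega\cap[\hat0,L])$ if $j>j_0$, and at most $1$ if $j=j_0$.
\end{lemma}

\begin{proof}
Let $u_j(y)$ count the $x\in\Omega$ of rank $j$ with an ascent in $y$. A face $\tau\leq y$ has no ascent in $y$ exactly when it is the highest ascent of $\pi(\tau)$ in $y$. Also, $\tau\in\Omega$ if and only if $\pi(\tau)\in\Omega$. Hence $u_j(y)$ counts the $\tau\leq y$ of rank $j+1$ in $\Omega$ with no ascent in $y$. This gives the last assertion for $j>j_0$, and the case $j=j_0$ is clear. It also gives
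\[ f_{j+1}(\Omega\cap[\hat0,y])=u_j(y)+u_{j+1}(y),\]
which implies the first formula. The second follows because $1_\Omega=\sum_x1_{G_x}$ in ranks greater than $j$, by Lemma~\ref{lem-sweep}(3).
\end{proof}

A {\em tree} of type $S$ has its levels indexed by $S$. Start from a region, which is $P$ unless stated otherwise. For each of its faces $x$ of rank $\min S$, choose $R_x$ or $H_x$. If the chosen region is nonempty, then $x$ is a node, and we continue in that region with the next element of $S$. If we always choose $R_x$, we get an {\em $R$-tree}. If it starts from $\Omega$, then $D_S1_\Omega(y)$ of its final regions contain a given face $y$ of rank greater than $\max S$. In particular it has
\[ \alpha_S(\Omega):=D_S1_\Omega(\hat1)\geq0\]
leaves. The same holds for {\em $H$-trees} with $\tilde D_S$.

Let $k\in S$. Take the slices of an $R$-tree for the elements of $S$ below $k$, and in each of them the dual slices for the elements above $k$. This gives $\alpha_{S\sm k}$ polytopes $Q$ with $\alpha_S=\sum_Q\alpha_k(Q)$. Here $\alpha_k(Q)+1$ is the rank of a cellular boundary map of $Q$. Restricting that map to an interval of length $3$ or $4$ shows that
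\begin{equation}\label{eq-kappa}
\alpha_k(Q)\geq1,\quad\text{and}\quad \alpha_k(Q)\geq2\ \text{ if }\dim Q\geq3.
\end{equation}
We recover the known inequalities $1\leq\alpha_U\leq\alpha_S$ for $U\subset S$.

\section{Independent families of chains}

From now on a {\em chain of type $S$} consists of faces $x_s<\tau_s$ of ranks $s$ and $s+1$, for $s\in S$, with $\tau_s<x_t$ when $s<t$. Its {\em top} is $x_{\max S}$ and its {\em bottom} is $\tau_{\min S}$. These two notions are dual.

\begin{definition}
Two families of chains of type $S$ are {\em separated} if there is an $s\in S$ such that $x_s(c)\not\leq\tau_s(c')$ for all $c$ in one of them and all $c'$ in the other. A family is {\em independent} if it has at most one member, or is the union of two nonempty separated independent families.
\end{definition}

Independence is preserved by passing to a subfamily, by extending each chain to a larger type, and by lifting each chain along an order-preserving map.

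A leaf of a tree gives a chain. Its faces $x_s$ are the nodes on its path, and $\tau_s$ is the ascent of $x_s$ for which $B_{\tau_s}$ contains the next node, or contains $\hat1$ at the last level. By Lemma~\ref{lem-sweep}(4) the leaves form an independent family. This remains true for any other choice of ascents.

Let $\beta_S(F,G)$ be the largest size of an independent family of type $S$ in $[F,G]$. We abbreviate as for $\alpha_S$.

\begin{lemma}\label{lem-beta}
We have $\beta_S=\sum_{U\subset S}\alpha_U$. In particular, $\alpha_S\leq\beta_S\lesssim\alpha_S$.
\end{lemma}

\begin{proof}
We use a simplified form of the sheaves in \cite{Karu}. Define spaces $W_S(y)$, increasing with $y$, as follows. Put $W_\emptyset(y)=\RR$. For $j=\max S$ and $U=S\sm j$, let $W_S(y)$ be the image of the boundary map
\[ \partial:\bigoplus_{\tau\leq y,\ \rho(\tau)=j+1}W_U(\tau)^*\longrightarrow\bigoplus_{x\leq y,\ \rho(x)=j}W_U(x)^*,\]
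formed from restrictions and the incidence numbers $[\tau:x]$. Here we also allow $j=n$.

Let $c$ be a chain and $\bar c$ its part of type $U$. Define a vector $w_c\in W_S(\tau_j)$ and a functional $g_c$ on $W_S(\hat1)$ recursively. The vector $w_c$ is the image under $\partial$ of $g_{\bar c}$, placed at $\tau_j$, and $g_c(w)=w_{x_j}(w_{\bar c})$. Both are $1$ for the empty chain. Then
\[ g_c(w_e)=[\tau_j(e):x_j(c)]\,g_{\bar e}(w_{\bar c}).\]
The matrix $(g_c(w_e))$ has diagonal entries $\pm1$, and for two separated families one of the two off-diagonal blocks vanishes. So it is nonsingular on an independent family. Together with the $H$-tree, this gives
\[ \dim W_S(y)\geq\beta_S(y)\geq\tilde D_S1(y).\]
Since $\partial^2=0$, induction on $|S|$ gives
\begin{align*}
\dim W_{U\cup j}(y)+\dim W_{U\cup(j+1)}(y)&\leq\sum_{\tau\leq y,\ \rho(\tau)=j+1}\tilde D_U1(\tau)\\
&=\tilde D_{U\cup j}1(y)+\tilde D_{U\cup(j+1)}1(y).
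\end{align*}
Hence equality holds throughout, and we apply (\ref{eq-D}).
\end{proof}

Let $i=\min S$ and $j=\max S$. The lower and upper {\em masses} of a set $X$ of faces are
\[ m_S(X)=\sum_{x\in X,\ \rho(x)=j}\alpha_{S\sm j}(x),\qquad m^S(X)=\sum_{\tau\in X,\ \rho(\tau)=i+1}\alpha_{S\sm i}(\tau,\hat1).\]
For a face $F$ we write $m_S(F)=m_S([\hat0,F])$ and $m^S(F)=m^S([F,\hat1])$. Chains with the same top cannot be separated at level $j$. Thus Lemma~\ref{lem-beta} shows that {\em an independent family with tops in $X$ has size $\lesssim m_S(X)$}. We use this fact and its dual without further comment.

\begin{lemma}\label{lem-size}
There is $\varepsilon=\varepsilon(n)>0$ such that $f_k\geq N^\varepsilon$ for $1\leq k\leq n$, and $\alpha_S\gtrsim N^\varepsilon$ for $S\neq\emptyset$.
\end{lemma}

\begin{proof}
Each face is a join of at most $n+1$ vertices, and each vertex is a meet of at most $n+1$ faces of rank $k$. This proves the first claim.

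Let $k<n$. Each face $x$ of rank $k$ in a facet $F$ has a cover $\tau$ with $\tau\wedge F=x$, so $f_k(F)\leq\beta_k$. Hence all facets, and dually all vertex figures, have at most $\beta_k^{O(1)}$ faces. We can then choose $f_{k+1}/\beta_k^{O(1)}$ pairwise disjoint faces of rank $k+1$. They give an independent family, so $f_{k+1}\leq\beta_k^{O(1)}$. Finally, $\alpha_S\geq\alpha_k$ for $k\in S$.
\end{proof}

Our error terms are
\[ e_S(L)=\sum_{z\leq L,\ \rho(z)=j-1}\beta_{S\sm j}(\Pyr z)\]
and their duals $e^S(M)$. Here $\Pyr z$ is the pyramid over $z$, with face lattice $[\hat0,z]\times\{0,1\}$. Exchanges in flags similar to those in the next two proofs appear in \cite{BP}.

\begin{lemma}\label{lem-close}
Let $\rho(F)\geq2$, and let $X$ be the set of $x\leq L$ of rank $j$ with $\rho(x\vee F)\leq j+1$. Then $m_S(X)\lesssim e_S(L)$. In particular, an independent family with $x_j\leq L$ and $\tau_j\geq F$ has size $\lesssim e_S(L)$.

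Dually, if $\rho(F)\leq n-1$, then an independent family with $\tau_i\geq M$ and $\rho(\tau_i\wedge F)\geq i$ has size $\lesssim e^S(M)$.
\end{lemma}

\begin{proof}
Let $\langle y\rangle$ be the linear span of the cone over $y$. For $x\in X$, counting dimensions gives a nonzero $u\in\langle x\rangle\cap\langle F\rangle$. Take a complete flag $y_0<\cdots<y_j=x$, and let $t$ be least with $u\in\langle y_t\rangle$. Put $z_t=y_{t-1}$, and for $s\geq t$ let $z_{s+1}$ be the face other than $y_s$ strictly between $z_s$ and $y_{s+1}$. Since $\langle z_{s+1}\rangle\cap\langle y_s\rangle=\langle z_s\rangle$, we get $\langle y_s\rangle=\langle z_s\rangle\oplus\RR u$ for all $s\geq t$.

Thus the flag lifts to $\Pyr z_j$ along the order-preserving map $(y,0)\mapsto\langle y\rangle$, $(y,1)\mapsto\langle y\rangle+\RR u$. It follows that
\[ \beta_{S\sm j}(x)\leq\sum_z\beta_{S\sm j}(\Pyr z),\]
summed over the facets $z$ of $x$ with $u\notin\langle z\rangle$. For such $z$ we have $z\vee F=x\vee F$, so each $z$ arises from at most two faces $x\in X$.
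\end{proof}

\begin{lemma}\label{lem-covers}
\begin{enumerate}
\item If $x$ covers $z$, then chains in $\Pyr z$ lift to chains of the same type in $[\hat0,x]$, preserving independence. Each lifted face $y$ has $\rho(y\wedge z)\geq\rho(y)-1$.
\item Let $Z$ be a set of faces of $L$ of rank $j-1$, and let $2\leq w\leq\up(L)$. There are $w|Z|$ distinct faces $x\not\leq L$, each covering a member of $Z$. From any set of these one can select at least a third, together with covers $\tau(x)$, so that $x\not\leq\tau(x')$ for $x\neq x'$.
\item Let $\up(L)\geq12$ and $\rho(L)>j$, and put $\sigma=\alpha_j-f_j(L)$. Then $\sigma\geq\up(L)/6$, and an independent family of type $\{j\}$ with no top in $L$ has size at most $2\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lift complete flags along $y\mapsto(y\wedge z,\epsilon)$, where $\epsilon=0$ exactly when $y\leq z$. Lift $(z,1)$ to $x$. If $(y,1)$ has been lifted to $\tilde y$ and $y$ covers $y'$, lift $(y',1)$ to the face other than $y$ strictly between $y'$ and $\tilde y$. Lift $(y,0)$ to $y$.

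(2) For each $z\in Z$ and each of $w$ covers $L'$ of $L$, choose a cover $x$ of $z$ in $L'$ but not in $L$. Then $x\wedge L=z$ and $x\vee L=L'$, so these faces are distinct. Since $L'\neq\hat1$, some cover $\tau$ of $x$ is not in $L'$, and then $\tau\wedge L=z$. So $\tau$ contains at most one other chosen face. A directed graph with outdegrees at most one is $3$-colourable, which gives the selection.

(3) Let $r$ be the largest size of such a family. It is separated from every family in $[\hat0,L]$, and $\beta_j(L)\geq f_j(L)-f_{j-1}(L)$. Hence $r\leq\sigma+2f_{j-1}(L)$. By (2), $r\geq\up(L)f_{j-1}(L)/3$. Both claims follow.
\end{proof}

\section{Removing faces}

Let $\cL$ be a set of at most $K$ faces of rank at most $n-2$, and $\cM$ a set of at most $K$ faces of rank at least $3$. Let $\Gamma$ be the lower set generated by $\cL$, and $\Gamma'$ the upper set generated by $\cM$. For $|S|\geq2$ put
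\[ \psi_S=\alpha_S-m_S(\Gamma)-m^S(\Gamma'),\qquad E_S=K\Big(\sum_{L\in\cL}e_S(L)+\sum_{M\in\cM}e^S(M)\Big).\]
A chain is {\em free} if its top is not in $\Gamma$ and its bottom is not in $\Gamma'$. The point of the next theorem is that the two masses are subtracted from $\alpha_S$ with coefficient exactly one.

\begin{theorem}\label{thm-free}
We have $\psi_S\geq-O(E_S)$, and every independent family of free chains of type $S$ has size $\lesssim\max(\psi_S,E_S)$.
\end{theorem}

\begin{proof}
Let $i=\min S$ and $j=\max S$. We write $\preceq$ and $\approx$ for inequality and equality up to $O(E_S)$. For $U\subset S$ put
\[ \varphi_U=\alpha_U-[j\in U]\,m_U(\Gamma)-[i\in U]\,m^U(\Gamma'),\qquad t_U=\sum_{V\subset U}\varphi_V,\]
where a bracket is $1$ if its condition holds and $0$ otherwise. Thus $\varphi_S=\psi_S$. From now on $\{i,j\}\subset U\subset S$. By Lemma~\ref{lem-beta},
\[ t_U=\beta_U-\sum_{x\in\Gamma,\ \rho(x)=j}\beta_{U\sm j}(x)-\sum_{\tau\in\Gamma',\ \rho(\tau)=i+1}\beta_{U\sm i}(\tau,\hat1).\]

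{\em Step 1. The largest size of a free independent family of type $U$ is $\approx t_U$.} Deleting the chains that are not free from a family of size $\beta_U$ leaves at least $t_U$ chains.

Conversely, let $\cY$ be free and independent. Let $\cY_1$ consist of the leaves of an $H$-tree whose top is not in $\Gamma'$ and has an ascent in $\Gamma$. We take that ascent as $\tau_j$. By Lemmas~\ref{lem-region} and~\ref{lem-close}, $|\cY_1|$ is $\approx$ the first sum above. Dually, there is an independent family $\cY_2$ with $x_i\in\Gamma'$ whose size is $\approx$ the second sum. Now $\cY$ and $\cY_1$ are separated at level $j$, and their union is separated from $\cY_2$ at level $i$. Hence $|\cY|+|\cY_1|+|\cY_2|\leq\beta_U$.

It remains to prove that $\varphi_S\succeq0$ and that $\varphi_V\preceq C\varphi_S$ for all $V\subset S$, with a constant $C$.

{\em Step 2. Removing $\Gamma'$.} For $V\subset S\sm i$ and a region $\Omega$, put
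\[ \varphi_V(\Omega)=\alpha_V(\Omega)-[j\in V]\sum_{x\in\Gamma,\ \rho(x)=j}D_{V\sm j}1_\Omega(x).\]
We claim that
\begin{equation}\label{eq-remove}
\varphi_{V\cup i}+\varphi_V\approx\sum_{\tau\notin\Gamma',\ \rho(\tau)=i+1}\varphi_V(B_\tau).
\end{equation}
Since $\tilde D_i1=\sum_\tau1_{B_\tau}$, the left side equals the sum over all $\tau$, minus $\sum_{\tau\in\Gamma'}\alpha_V(\tau,\hat1)$. By (\ref{eq-B}), two errors arise from the faces $\tau\in\Gamma'$. The first comes from faces $x\in\Gamma\cap\Gamma'$ and is $O(E_S)$ by Lemma~\ref{lem-close}. The second is $\sum_{\tau\in\Gamma'}\alpha_V(H_\tau)$. Each leaf of an $R$-tree in $H_\tau$ lies above an ascent $\sigma$ of $\tau$. So this sum is at most the sum of $\beta_V(\sigma,\hat1)$ over $\sigma\in\Gamma'$ of rank $i+2$, which is at most $E_S$.

{\em Step 3. Deleting $i$ or $j$.} Put $\kappa=2$ if $j\leq n-2$, and $\kappa=1$ otherwise. Let $\Omega$ be $P$, a slice or a region $B_\tau$, reached just before level $j$. If $\hat1\in\Omega$, then $\Omega$ is an upper set, and $\alpha_j(\Omega)\geq\kappa$ by (\ref{eq-kappa}). If $R_x=\emptyset$, then either $x$ has no ascent or $x=\pi^k(\hat1)$. Lemma~\ref{lem-region} therefore gives
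\[ \varphi_j(\Omega)\geq\kappa\,1_\Omega(\hat1)-O\Big(\sum_{L\in\cL,\ \rho(L)\geq j}\big(1_\Omega(L)+f_{j-1}(\Omega\cap[\hat0,L])\big)\Big).\]
Sum this over the regions reached by the $R$-trees in (\ref{eq-remove}). A face $z$ lies in at most $\beta_{U\sm j}(z)$ of them. Also $\beta_{U\sm j}(L)\leq\sum_z\beta_{U\sm j}(z)$, summed over $z\leq L$ of rank $j-1$. So the total error is
\begin{equation}\label{eq-err}
O\Big(\sum_{L\in\cL}\ \sum_{z\leq L,\ \rho(z)=j-1}\beta_{U\sm j}(z)\Big).
\end{equation}
We obtain the first of the following inequalities. The second is its dual, with $\kappa'=2$ if $i\geq2$ and $\kappa'=1$ otherwise:
\begin{equation}\label{eq-ends}
\varphi_U+\varphi_{U\sm i}\succeq\kappa\,\varphi_{U\sm j},\qquad \varphi_U+\varphi_{U\sm j}\succeq\kappa'\varphi_{U\sm i}.
\end{equation}
Summing instead over an $R$-tree of $P$ gives $\varphi_{U\sm i}\succeq\varphi_{U\sm\{i,j\}}\geq0$, and dually $\varphi_{U\sm j}\succeq0$. We claim that
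\begin{equation}\label{eq-two}
\varphi_{U\sm i}\preceq2\varphi_U,\qquad\varphi_{U\sm j}\preceq2\varphi_U.
\end{equation}
If $m^U(\Gamma')=0$, then summing over an $R$-tree of $P$ gives $\varphi_U\succeq\varphi_{U\sm j}$, and the claim follows from (\ref{eq-ends}). The case $m_U(\Gamma)=0$ is dual. Otherwise the rank conditions on $\cL$ and $\cM$ force $\kappa=\kappa'=2$, and we add the two inequalities (\ref{eq-ends}). Note that when $\cM=\emptyset$, all errors in (\ref{eq-two}) are bounded by (\ref{eq-err}).

{\em Step 4. Deleting $k\in U$ with $i<k<j$.} Suppose that $U$ has an element strictly between $i$ and $k$. Then the $R$-trees in (\ref{eq-remove}) reach slices just before level $k$. Apply (\ref{eq-two}) in each slice, with $\cM=\emptyset$ and with $k$ as the smallest element of the type. The errors (\ref{eq-err}) add up to $O(E_S)$, because independent families in different slices combine into an independent family in $P$. We get
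\[ \varphi_{U\sm k}+\varphi_{U\sm\{i,k\}}\preceq2(\varphi_U+\varphi_{U\sm i}),\]
so $\varphi_{U\sm k}\preceq6\varphi_U$. The case of an element between $k$ and $j$ is dual.

Finally, let $U=\{i,k,j\}$. By (\ref{eq-kappa}), each chain of type $\{i,j\}$ has two separated extensions of type $U$. Step~1 gives $t_U\succeq2t_{\{i,j\}}$. Hence
\[ \varphi_{\{i,j\}}\preceq\varphi_U+\varphi_{U\sm i}+\varphi_{U\sm j}+\varphi_k\preceq7\varphi_U.\]
Every subset of $S$ is reached by deleting middle elements and then ends, so the proof is complete.
\end{proof}

\begin{lemma}\label{lem-product}
Let $S=I\cup J$ with $I,J$ nonempty, and let $\max I<\rho(F)\leq\min J$. Then $m_I(F)\,m^J(F)\lesssim\max(\psi_S,E_S)$.
\end{lemma}

\begin{proof}
Take $x<F$ of rank $\max I$ and $\tau'>F$ of rank $\min J+1$. Choose a facet $x'$ of $\tau'$ containing $x$ but not $F$. Then $x'\not\leq F$, so $x$ has a cover $\tau<x'$ that is not in $F$. We have $\tau\wedge F=x$ and $x'\vee F=\tau'$, so the chains $x<\tau<x'<\tau'$ form an independent family. Extend each of them by the product of largest independent families in $[\hat0,x]$ and $[\tau',\hat1]$. This gives an independent family of type $S$ and size at least $m_I(F)m^J(F)$. By Lemma~\ref{lem-close}, all but $O(E_S)$ of its members are free.
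\end{proof}

\section{Boxes}

From now on $N$ is sufficiently large in terms of $n$, and $\ell=\lceil\log_2N\rceil$. A quantity is {\em huge} if it is at least $N^{\varepsilon}$ for some $\varepsilon=\varepsilon(n)>0$.

For a family $\cY$ of chains of type $T$ and for $S\subset T$, let $\rk_S(\cY)$ be the largest size of an independent family among their parts of type $S$. It increases with $S$. A set $\cY$ of leaves is {\em regular} if, in the tree that it spans, every parent of level $s$ nodes has the same number $n_s$ of children. Put $n_S=\prod_{s\in S}n_s$. Keeping one child of each parent at the levels outside $S$ leaves a subtree with $n_S$ leaves, so
\[ n_S\leq\rk_S(\cY).\]
Every set of leaves has a regular subset containing a fraction $\gtrsim\ell^{-n}$ of it. Indeed, starting at the last level, round the numbers of children down to powers of two and keep the most productive value.

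\begin{lemma}\label{lem-regular}
Let $\cY$ be a nonempty set of leaves of a tree of type $T$, let $\lambda_0\geq\ell$, and let $C_0\geq2$ be a constant. There exist $\lambda$ with $\lambda_0\leq\lambda\leq\lambda_0^{C(n,C_0)}$, a regular $\cY'\subset\cY$ with $|\cY'|\geq|\cY|/\lambda$, and faces $F_s$ with $F_s\leq\tau_s$ on $\cY'$, such that the following hold with $\Lambda=\lambda^{C_0}$.
\begin{enumerate}
\item Each $n_s$ is at most $\lambda$ or at least $\Lambda$.
\item For each $s>\min T$, either $x_t\leq F_s$ on $\cY'$ for all $t<s$, or $\rk_S(\cY')\geq\Lambda n_S$ for all $S\subset T$ with $\min S=s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu_0=\lambda_0$ and $\mu_{k+1}=\mu_k^{C_1}$, where $C_1$ is large in terms of $n$ and $C_0$. Take the largest $k$ for which there are faces $F_s$ with $\sum_s\rho(F_s)\geq k$ such that at least $|\cY|/\mu_k$ leaves have $F_s\leq\tau_s$ for all $s$. Then $k\leq n^2$. Among these leaves choose a regular $\cY'$ of size at least $|\cY|/\mu_k^{n+2}$ on which each relation $x_t\leq F_s$ holds always or never. One of the numbers $\lambda=\mu_k^{(n+2)C_0^u}$, $0\leq u\leq n$, satisfies (1).

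Suppose that the first alternative in (2) fails. Then every node $x$ of $\cY'$ at the level before $s$ has $x\not\leq F_s$. By the maximality of $k$, the leaves with $\tau_s\geq x$ form a fraction at most $\eta=\mu_k^{n+2}/\mu_{k+1}$ of $\cY'$.

Take a sequence of $\lfloor1/(2\eta)\rfloor$ independent random subtrees, keeping one uniformly chosen child of each parent at the levels outside $S$. Each has $n_S$ leaves and a single node at the level before $s$. From each subtree delete the leaves whose $\tau_s$ contains that node of an earlier subtree. On average at least half of the leaves survive, and the surviving families are successively separated at level $s$. Hence $\rk_S(\cY')\geq n_S/(8\eta)\geq\Lambda n_S$.
\end{proof}

We call a level $s$ {\em large} if $n_s\geq\Lambda$, and {\em tight} if the first alternative in (2) holds. Let $\omega=\ell^{O(1)}$ be an upper bound for $\lambda^3$ in the case $\lambda_0=\ell^{2n+3}$, $C_0=3$.

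We now choose $\cL$ and $\cM$, by a refinement like the one in the stable regularity lemma \cite{MalliarisShelah}. When $\cL$ is closed under meets, $\Gamma$ is partitioned into {\em lower classes} $C_L$. A face lies in $C_L$ if $L$ is the least member of $\cL$ above it. Dually, when $\cM$ is closed under joins, $\Gamma'$ is partitioned into {\em upper classes} $C^M$.

\begin{lemma}\label{lem-family}
There is an integer $K=\ell^{O(1)}$, $K\geq\omega$, with the following property. For every $q\geq3$ there are a meet-closed set $\cL$ of faces with $\up\geq q$ and a join-closed set $\cM$ of faces with $\dn\geq q$, each of size at most $K$, such that the following statements and their duals hold whenever $|S|\geq2$.
\begin{enumerate}
\item If $F<L\in\cL$, then $m_S(C_L\cap[\hat0,F])\leq m_S(C_L)/\omega$.
\item If $\up(F)\geq q$ and $\psi_S>0$, then $m_S([\hat0,F]\sm\Gamma)\leq\psi_S/\omega$.
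\end{enumerate}
\end{lemma}

\begin{proof}
Start with empty sets. Whenever $F$ violates a condition, add it to the relevant set and take the closure. The integers $\psi_S$ and $m_S(C_L)$ never increase, and each step multiplies the one concerned by at most $1-1/\omega$. So (2) causes $O(\omega\ell)$ additions, and (1) causes $O(\omega\ell)$ additions for each $L$, all of rank less than $\rho(L)$. Every member of $\cL$ is a meet of at most $n+1$ added faces. Descending induction on rank gives $|\cL|\leq(\omega\ell)^{O(1)}$, independently of $q$. The same holds for $\cM$.
\end{proof}

Choose integer constants $c_0,c_1,\ldots,c_n,C_0,C_2$ in this order, each large in terms of $n$ and the earlier ones. Put $\Theta=K^{c_0}$ and $\lambda_0=K^{c_n}$. Let $\lambda_1$ be an integer upper bound for $\lambda$ given by Lemma~\ref{lem-regular} for these $\lambda_0,C_0$, and put $q=\lambda_1^{C_2}$. All these numbers are bounded by powers of $\ell$. Exponents written as $K^{O(1)}$ will not depend on the constants just chosen. Fix $\cL$ and $\cM$ for this $q$.

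Let $d_S$ be the largest of the numbers $\min(\up(L),q)\,e_S(L)$, over all faces $L$ with $\up(L)\geq\lambda_0$, and of their duals. It is $0$ if there are none. Define the {\em room} of $S$ by
\[ r_S=\max\big(\psi_S,\ d_S/K^{c_{|S|}}\big)\quad\text{if }|S|\geq2,\qquad r_S=\alpha_S\quad\text{if }|S|=1.\]
By Lemma~\ref{lem-covers}(2), $r_S\geq d_S/K^{c_{|S|}}$ also holds for $|S|=1$. For $|S|\geq2$ we have
\begin{equation}\label{eq-room}
E_S\leq2K^2d_S/q\leq r_S/q^{2/3}.
\end{equation}
So the bounds in Theorem~\ref{thm-free} and Lemma~\ref{lem-product} are $\lesssim r_S$.

The room is always huge. This follows from Lemma~\ref{lem-size} if $|S|=1$ or $\psi_S\geq\alpha_S/2$. Otherwise, up to duality, some $L\in\cL$ has huge mass. Then $L$ has a huge number of faces, so $e_S(L)$ is huge.

Let $|S|\geq2$, and write $m(C)$ for the mass $m_S(C_L)$ or $m^S(C^M)$ of a class. A class is {\em heavy} for $S$ if $m(C)\geq r_S/\sqrt q$. Then $m(C)$ is huge and $m(C)\geq q^{1/6}E_S$. If $C_L$ is heavy, then $\rho(L)>\max S$ by Lemma~\ref{lem-close}. By Lemma~\ref{lem-size}, $\dn(L)$ and all $m_U(L)$ with $\emptyset\neq U\subset S$ are huge. The dual statements hold for $C^M$.

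\begin{definition}
A {\em box} of type $T$ is a product of sets of sizes $b_s$, $s\in T$. Put $b_S=\prod_{s\in S}b_s$. Its projection to $S$ is {\em small} if $b_S\leq r_S/\Theta$. The projection is {\em thin} for a heavy class $C_L$ if $b_U\leq m_U(L)/\Theta$ for all $\emptyset\neq U\subsetneq S$, and dually for $C^M$. It {\em fits} a heavy class $C$ if it is thin for $C$ and $b_S\leq m(C)/\Theta$. A box is {\em good} if each projection to a nonempty proper subset of $T$ is small or fits a heavy class.
\end{definition}

We specify real sides $b_s\geq1$ and round them up. This costs a factor $2^n$, which the estimates below allow. A family of chains is {\em uniform} if, for each $s$, the faces $x_s$ all lie in one lower class or all lie outside $\Gamma$, and dually for $\tau_s$. Every family splits into $K^{O(1)}$ uniform ones.

For a uniform family $\cY$, consider the condition
\begin{equation}\label{eq-G}
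b_U\leq\max\big(q,\ \rk_U(\cY)/\Theta^2\big).
\end{equation}

\begin{lemma}\label{lem-fit}
Suppose that (\ref{eq-G}) holds for all nonempty $U\subsetneq S$. If a class heavy for $S$ contains the tops, respectively the bottoms, of the parts of type $S$, then the projection to $S$ is thin for it. If (\ref{eq-G}) also holds for $S$, then either this projection is small, or $\rk_S(\cY)>r_S$ and it fits such a class.
\end{lemma}

\begin{proof}
If the tops lie in a heavy class $C_L$, then $\rk_U\lesssim m_U(L)$ and $\rk_S\lesssim m(C_L)$, and these masses are huge. The upper case is dual. If there is no such class, then $|S|=1$, or the tops or bottoms lie in a class that is not heavy, or the chains are free. In each case $\rk_S\lesssim r_S$. Whenever $\rk_S\lesssim r_S$, condition (\ref{eq-G}) makes the projection small.
\end{proof}

Now let $\cY$ be a uniform set of leaves of type $T$, $|T|\geq2$. Apply Lemma~\ref{lem-regular} with our $\lambda_0$ and $C_0$. A {\em cut} is a tight large level other than the first large level. If $s$ is a cut, then $[\hat0,F_s]$ and $[F_s,\hat1]$ have at least $\Lambda$ elements each. On $\cY'$ we have $x_t<F_s$ for $t<\rho(F_s)$, and $\tau_t>F_s$ for $t\geq\rho(F_s)$. The first range contains the large levels before $s$, and the second contains $s$.

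\begin{lemma}\label{lem-box}
In the following statements, (\ref{eq-G}) refers to $\cY'$.
\begin{enumerate}
\item If there is no cut, there is a box with $b_T\geq\lambda|\cY|$ that satisfies (\ref{eq-G}) for all $U\subsetneq T$.
\item If there are several cuts, there is a box with $b_T\geq|\cY|$ such that, for each $S\subsetneq T$, the projection to $S$ is small or (\ref{eq-G}) holds for all $U\subset S$.
\item If there is exactly one cut $s$, put $I=\{t\in T:t<\rho(F_s)\}$ and $J=T\sm I$. For any $\theta,\theta'\in[-4,4]$ there is a box with $b_I=\lambda^\theta n_I$ and $b_J=\lambda^{\theta'}n_J$. It satisfies (\ref{eq-G}) for the proper subsets of $I$ and of $J$, and its proper projections meeting both $I$ and $J$ are small.
\end{enumerate}
\end{lemma}

\begin{proof}
If no level is large, take the sides $\lambda^{n+2},1,\ldots,1$. Otherwise let $a$ be the first large level. If there is no cut, put $I=T$. If there are cuts, let $F$ and $F'$ be the faces at the first and last cut, and let $a'$ be the last cut. Put
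\[ I=\{t<\rho(F)\},\qquad J=\{t\geq\rho(F')\},\qquad T_0=T\sm(I\cup J).\]
Then $T_0$ is nonempty exactly when there are several cuts.

Put $b_t=\lambda^9n_t$ for $t\neq a,a'$. In case (1), choose $b_a$ so that $b_T=\lambda^2n_T$. In case (2), choose $b_a,b_{a'}$ so that $b_I=n_I/\lambda$ and $b_T=\lambda n_T$; then $b_J\leq n_J/\lambda$. In case (3), choose them as prescribed. All sides are at least $1$ because $C_0$ is large, and always $b_S\leq\lambda^{9n}n_S$.

Let $U\subsetneq I$. If $a\in U$, then $b_U\leq n_U/\lambda$. If $a\notin U$, then the first large level of $U$, if any, is not tight. Hence
\begin{equation}\label{eq-slack}
n_U\leq\lambda^n\max(1,\rk_U/\Lambda).
\end{equation}
In both cases (\ref{eq-G}) follows. The same argument applies to $J$ and $a'$.

Let $S\subset I\cup T_0$ meet $T_0$. At the last level of $S$ we have $x\leq F'$ and $\tau\geq F$. By Lemmas~\ref{lem-close} and~\ref{lem-size},
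\[ n_S\lesssim e_S(F')\leq\lambda_0r_S/\Lambda^{\varepsilon},\]
so the projection is small. The case where $S\subset T_0\cup J$ meets $T_0$ is dual.

Finally, let $S\neq T$ meet both $I$ and $J$. By Lemma~\ref{lem-product},
\[ n_S\lesssim m_{S\cap I}(F)\,m^{S\sm I}(F)\lesssim r_S.\]
If $a,a'\in S$, then $b_S\leq n_S/\lambda$. If $a\notin S$, then (\ref{eq-slack}) and $m_{S\cap I}(F)\geq\Lambda^\varepsilon$ improve the bound to $n_S\lesssim\lambda^nr_S/\Lambda^\varepsilon$. If $a'\notin S$, we argue in the same way with $J$ and $F'$. In each case the projection is small.
\end{proof}

\section{The coloured complex}

We first reserve disjoint subsets of each $\Delta_S$, $|S|\geq2$, called {\em blocks}. Their sizes are fixed now and their elements later. For a heavy class put $\bar m(C)=m(C)+KE_S\leq2m(C)$.

\begin{lemma}\label{lem-fill}
For each class $C$ heavy for $S$ there is a good box of type $S$, thin for $C$, with at least $\bar m(C)$ elements.
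\end{lemma}

\begin{proof}
By duality let $C=C_L$. By Lemma~\ref{lem-region}, an $H$-tree has at least $m(C)-e_S(L)$ leaves with top in $C$. Choose a uniform subset of size at least $m(C)/K^{O(1)}$. A cut would give $|\cY'|\lesssim e_S(L)$ by Lemma~\ref{lem-close}, contradicting $m(C)\geq q^{1/6}E_S$. Now apply Lemmas~\ref{lem-box}(1) and~\ref{lem-fit}.
\end{proof}

The heavy classes may use up all of $\alpha_S$. In that case we gain space by merging parts of them. Put $\delta=2\lceil r_S\rceil$.

\begin{lemma}\label{lem-merge}
Suppose that $r_S>\psi_S$. Then, up to duality, there are distinct heavy classes $C_{L_1},\ldots,C_{L_k}$, each of mass at least $8K^2\delta$, with $\up(L_1\vee\cdots\vee L_k)<q$. Moreover, there is a good box of type $S$ with at least $k\delta$ elements that is thin for all these classes.
\end{lemma}

\begin{proof}
We may assume that $d_S=w\,e_S(L_0)$ with $w=\min(\up(L_0),q)\geq\lambda_0$. Let $j=\max S$ and $S'=S\sm j$. Consider the joins of members of $\cL$ that have $\up\geq q$. The set of those lying above a given face is determined by its meet, so there are $K^{O(1)}$ such sets.

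By pigeonholing, choose a set $Z$ of faces $z\leq L_0$ of rank $j-1$ and numbers $\nu_U$, $U\subset S'$, with three properties. The same joins lie above every $z\in Z$. We have $\nu_U\leq\beta_U(\Pyr z)<2\nu_U$ for all $z\in Z$. Finally, $w|Z|\nu_{S'}\geq d_S/K^{O(1)}$.

Let $L$ be $L_0$ or one of the joins above $Z$. Among the $w|Z|$ faces in Lemma~\ref{lem-covers}(2), at least $w|Z|/(K+1)$ lie in one lower class or outside $\Gamma$. Suppose that they lie outside $\Gamma$. Parts (1) and (2) of that lemma give an independent family of size at least $d_S/K^{O(1)}$, with tops outside $\Gamma$ and with bottoms satisfying $\rho(\tau\wedge L)\geq\rho(\tau)-1$. By Lemma~\ref{lem-close}, all but $O(E_S)$ of its members are free. This contradicts Theorem~\ref{thm-free}, since $r_S=d_S/K^{c_{|S|}}$.

So each $L$ yields a class not contained in $[\hat0,L]$. Let $C_{L_1},\ldots,C_{L_k}$ be the distinct classes obtained. Their masses are at least $d_S/K^{O(1)}\geq8K^2\delta$. The join of the $L_t$ has $\up<q$, as otherwise it would be one of the faces $L$. By Lemma~\ref{lem-covers}(1), for $U\subset S'$,
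\[ m_{U\cup j}(L_t)\gtrsim w|Z|\nu_U/K,\qquad\text{and}\qquad m_U(L_t)\gtrsim\nu_U\ \text{ if }U\neq\emptyset.\]

Lift an $H$-tree of type $S'$ from some $\Pyr z$ to one of the chosen faces $x\leq L_1$. Take a regular set of leaves whose lift is uniform, with $n_{S'}\geq\nu_{S'}/K^{O(1)}$. Then $n_U<2\nu_U$. Put
\[ b_s=\max(1,n_s/\Theta^2)\quad(s\in S'),\qquad b_j=w|Z|/(\Theta^2K^{c_{|S|-1}}).\]
The mass estimates show that this box is thin for every $C_{L_t}$. For $j\in U\subsetneq S$ we have $b_U\lesssim d_U/(\Theta^2K^{c_{|S|-1}})$, so this projection is small. Lemma~\ref{lem-fit} applies to the subsets of $S'$. The box has at least $k\delta$ elements because $c_{|S|}$ is large in terms of $c_0$ and $c_{|S|-1}$.
\end{proof}

Give each heavy class $C$ a block of size $\bar m(C)$. If $r_S>\psi_S$, reduce the $k$ blocks of Lemma~\ref{lem-merge} by $\delta$ each, and add a {\em merged block} of size $(k-\frac12)\delta$ belonging to all $k$ classes. A block is lower or upper according to its classes. By Theorem~\ref{thm-free} and (\ref{eq-room}), in either case
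\begin{equation}\label{eq-total}
\text{the blocks of type $S$ have total size at most }\alpha_S-r_S/2.
\end{equation}

Now let $|T|\geq3$. For each splitting $T=I\cup J$ into nonempty initial and final parts, we define subsets of $\prod_{t\in T}\cV_t$ called {\em cells}.

If $|I|,|J|\geq2$, a cell is the product of a lower block of type $I$ and an upper block of type $J$ that belong to some classes $C_L$ and $C^M$ with $L\leq M$.

If $I=\{i\}$, let $a(M)$ be the number of faces $x<M$ of rank $i$. The block of a class $C^M$ heavy for $J$ gives a cell, namely its product with $a(M)$ vertices of colour $i$. Put $\sigma(M)=\alpha_i-a(M)$. By Lemma~\ref{lem-covers}(3), $\sigma(M)$ is huge, and chains with $x_i\not<M$ have $\rk_i\leq2\sigma(M)$. A merged upper block is multiplied by $\lceil\sum_ta(M_t)/(k-\frac12)\rceil$ vertices. This number is at most $2\max_ta(M_t)$. It is also at most $\alpha_i$. Indeed, by Lemmas~\ref{lem-region} and~\ref{lem-covers}(2), at most
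\[ \beta_i+\sum_tf_{i-1}(M_t)\leq(1+O(K/q))\,\alpha_i\]
faces of rank $i$ lie below some $M_t$, and at most $q^{O(1)}$ lie below all of them. The case $|J|=1$ is dual.

Take the tree of type $T$ in which each path uses $H_x$ at its first node $x\notin\Gamma$ after the first level, and uses $R_x$ at all other nodes. It has at least $\alpha_T$ leaves, since $\alpha_V(H_x)=\alpha_V(R_x)+\alpha_V(G_x)$. Call a leaf {\em linked} if, for some splitting $T=I\cup J$, the faces $x=x_{\max I}$ and $\tau=\tau_{\min J}$ satisfy one of the following:
\begin{itemize}
\item $x\in C_L$ and $\tau\in C^M$, these classes are heavy for $I$ and $J$, and $L\leq M$;
\item $|I|=1$, $\tau$ lies in a class $C^M$ heavy for $J$, and $x<M$;
\item $|J|=1$, $x$ lies in a class $C_L$ heavy for $I$, and $\tau>L$.
\end{itemize}

\begin{lemma}\label{lem-linked}
The number of linked leaves is at most the sum of the sizes of the cells.
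\end{lemma}

\begin{proof}
Fix a splitting with $|I|,|J|\geq2$ and heavy classes with $L\leq M$. Paths to $C_L$ use only slices, so at most $m(C_L)$ nodes at level $\max I$ lie in $C_L$. Fix one of them, and let $s=\min J$. If $x_s\notin\Gamma$, then $H_{x_s}$ is used. By (\ref{eq-B}), the number of such leaves with a given $\tau_s=\tau$ is at most $\alpha_{J\sm s}(B_\tau)\leq\alpha_{J\sm s}(\tau,\hat1)$. By Lemma~\ref{lem-close}, there are $O(E_J)$ leaves with $x_s\in\Gamma$ and $\tau_s\geq M$. So the pair contributes at most $\bar m(C_L)\bar m(C^M)$ leaves.

For $|I|=1$ the same argument gives $a(M)\bar m(C^M)$. For $|J|=1$ the dual bound holds because sibling leaves have distinct faces $\tau_s$.

It remains to see that merging does not decrease the sum of these bounds. For singletons this holds by definition. Otherwise write $\bar m(C)$ as the size of its block plus the amount removed, and expand the products. For a heavy $C^M$ we have $\up(M)\geq q$, so $M$ lies above at most $k-1$ of the $L_t$. If it lies above any, then the merged lower block covers the corresponding terms, with a surplus of at least $\delta/2$ times the size of the block of $C^M$. The upper side is dual. There remain at most $K^2$ terms $\delta\delta'$, where $\delta'$ is the amount removed on the upper side. If one occurs, then the surplus from its upper class is at least $K^2\delta\delta'$.
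\end{proof}

Split the other leaves into $K^{O(1)}$ uniform groups. For each group with no cut or several cuts, take the good box of Lemma~\ref{lem-box}. We call these boxes {\em plain}.

A group with one cut has a splitting $T=I\cup J$, and we give each side a {\em capacity}. Let $|I|\geq2$. If $x_{\max I}$ lies in a class $C$ heavy for $I$, assign the side $I$ to the block of $C$, with capacity $\mu=m(C)$. Otherwise assign it to a new {\em spare} lower block of type $I$, with $\mu=r_I$. Spare blocks are not used in cells. If $|I|=1$, put $\mu=\sigma(M)$ when $\tau_{\min J}$ lies in a class $C^M$ heavy for $J$, and $\mu=\alpha_I$ otherwise. Define the capacity $\mu'$ of $J$ dually.

All capacities are huge. The regular subset of the group has $n_I\lesssim\mu$ and $n_J\lesssim\mu'$. Indeed, if $I$ is spare and its chains are not free, then their tops lie in a class that is not heavy, or their bottoms lie in $\Gamma'$. In either case $n_I\lesssim\mu/\sqrt q$, by Lemma~\ref{lem-close} applied to the face at the cut in the second case. The other cases follow from Theorem~\ref{thm-free} and the bounds above.

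\begin{lemma}\label{lem-sparse}
Let $\cW$ be the union of the groups with one cut that have a given splitting and are assigned to given blocks. Then $|\cW|\leq\mu\mu'/\ell^{2n+2}$.
\end{lemma}

\begin{proof}
The groups with a spare side that is not free have total size at most $K^{O(1)}\lambda_1\mu\mu'/\sqrt q$, which is negligible. The union $\cW_0$ of the others has $\rk_I\lesssim\mu$ and $\rk_J\lesssim\mu'$.

Suppose that $|\cW_0|\geq\mu\mu'/\ell^{2n+3}$. Apply Lemma~\ref{lem-regular} to $\cW_0$ with the parameters $\ell^{2n+3}$ and $3$. We get a regular subset with $n_I\gtrsim\mu/\lambda^2$ and $n_J\gtrsim\mu'/\lambda^2$, where $\lambda^3\leq\omega$. The level $\min J$ must be tight, so there is a face $F$ with $x_{\max I}\leq F\leq\tau_{\min J}$ on this subset. Since $n_I$ and $n_J$ are huge, so are $\dn(F)$ and $\up(F)$.

Let $|I|\geq2$. If $I$ were spare, then Lemma~\ref{lem-family}(2), or Theorem~\ref{thm-free} when $\psi_I\leq0$, would give $n_I\lesssim\mu/\omega$. This is false. So the tops lie in a heavy class $C_L$, and Lemma~\ref{lem-family}(1) applied to $F\wedge L$ gives $L\leq F$. Dually, if $|J|\geq2$, then the bottoms lie in a heavy class $C^M$ with $F\leq M$. If $|I|=1$, then $x_{\max I}<F$ since $n_I>1$, and dually for $J$. In every case the leaves are linked, a contradiction.
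\end{proof}

For each nonempty $\cW$ take its largest group, so that $n_In_J\leq|\cW|\leq\lambda^2n_In_J$. Start from the numbers $n_I/\ell^{n+2}$ and $n_J/\ell^{n+2}$. By Lemma~\ref{lem-sparse} we can increase them until their product is $|\cW|$, without exceeding $\mu/\ell^{n+1}$ and $\mu'/\ell^{n+1}$. Lemma~\ref{lem-box}(3) gives a box with these values of $b_I$ and $b_J$. We call it a {\em split} box, and we call its projections to $I$ and $J$ its {\em factors}. By Lemma~\ref{lem-fit}, each factor with at least two colours is good, and it is thin for its class if it has one.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix sets $\cV_s$ of size $\alpha_s$. We have chosen $K^{O(1)}$ good boxes: the plain boxes, the boxes of Lemmas~\ref{lem-fill} and~\ref{lem-merge}, and the factors with at least two colours. Their sides are at most $\alpha_s/\Theta$. We can therefore place them on pairwise disjoint sets of vertices. We make one exception: the factors assigned to the same block use initial segments of the same ordered sets. These factors lie in a set
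\[ \Big\{(k_s)\in\ZZ_{>0}^I:\ \prod_s k_s\leq2^n\mu/\ell^{n+1}\Big\},\]
so their union has $O(\mu/\ell)$ elements.

{\em The blocks.} Put each factor with at least two colours into its block. Each proper projection of a good box that is not small fits the class given by Lemma~\ref{lem-fit}. Put it into the block of that class, assigning an element only once if several blocks claim it. This fills less than half of each block that is not spare. Complete these blocks from the boxes of Lemmas~\ref{lem-fill} and~\ref{lem-merge}. The blocks are disjoint. A block of type $S$ belonging to $C_L$ has at most $2m_S(L)$ elements, and its projection to $U\subsetneq S$ has at most $K^{O(1)}m_U(L)/\Theta$ elements. The dual bounds hold for $C^M$.

No vertex occurs in both a lower and an upper block. To see this, recall that a projection is put into an upper block only if its bottoms lie in $\Gamma'$ and $\rk_S>r_S$. By Lemma~\ref{lem-close} and (\ref{eq-room}), the faces $x_{\min S}$ then cannot all lie in one face of rank at most $n-1$. This excludes the boxes chosen for lower blocks, and the dual statement excludes the opposite case. For a plain box it shows that upper blocks use only levels with $x_s\notin\Gamma$, while lower blocks use only levels with $x_s\in\Gamma$.

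Some vertex sets of one colour remain to be chosen. Let $T=i\cup J$ with $i=\min T$, and let $C^M$ be heavy for $J$. If a plain box of type $T$ projects into the block of $C^M$, then its leaves have $x_i\not<M$. Its side of colour $i$ satisfies (\ref{eq-G}), so it is at most $\sigma(M)/\Theta$. The split box of type $T$ assigned to this block has side $O(\sigma(M)/\ell)$ in colour $i$. Choose the $a(M)$ vertices of the cell to avoid all these sides. Proceed dually for $\max T$, and make all other choices arbitrarily.

{\em There are enough faces.} For $|T|\geq3$, let $\Sigma_T$ be the union of the cells, split boxes and plain boxes of type $T$. We check that these sets are disjoint. Cells or split boxes with different splittings are disjoint, because at some level one uses a lower block and the other an upper block. For a fixed splitting, they use different pairs of blocks or disjoint sets of vertices. A plain box has its own vertices, so it misses the other boxes. It misses the cells because its leaves are not linked, and by the choice just made. Lemma~\ref{lem-linked} now gives $|\Sigma_T|\geq\alpha_T$.

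For $|T|\leq2$ put $\Sigma_T=\prod_{t\in T}\cV_t$. Again $|\Sigma_T|\geq\alpha_T$, since $\alpha_{\{i,j\}}\leq\alpha_i\alpha_j$ by \cite{MuraiNevo, MuraiYanagawa}.

{\em There are few projections.} For $|S|=1$ put $\Sigma'_S=\Sigma_S$. For $|S|\geq2$, let $\Sigma'_S$ be the union of the blocks of type $S$ and of the projections to $S$ of all boxes and cells of larger types. Apart from the blocks counted in (\ref{eq-total}), it consists of three kinds of sets. The two spare blocks have $O(r_S/\ell)$ elements. The small projections have at most $K^{O(1)}r_S/\Theta$ elements in total. Finally, there are the proper projections of cells for which $S$ meets both $I$ and $J$. For a nonempty cell, let $F$ be one of the faces $L,M$ that define it, chosen with the largest vertex count in the case of a merged block and a singleton. Then $\max I<\rho(F)\leq\min J$, and at least one block is projected properly. By Lemma~\ref{lem-product}, the projection has size at most
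\[ K^{O(1)}\,m_{S\cap I}(F)\,m^{S\cap J}(F)/\Theta\lesssim K^{O(1)}r_S/\Theta.\]
Since $c_0$ is large, the three kinds together have fewer than $r_S/2$ elements. Hence $|\Sigma'_S|\leq\alpha_S$.

We can therefore choose $\Delta_S$ with
\[ \Sigma'_S\subset\Delta_S\subset\Sigma'_S\cup\Sigma_S,\qquad|\Delta_S|=\alpha_S.\]
For $\emptyset\neq S\subsetneq T$, the set $\Sigma'_T\cup\Sigma_T$ projects into $\Sigma'_S$. So the sets $\Delta_S$ form a coloured simplicial complex with exactly $\alpha_S$ faces of each colour set $S$, and the theorem is proved.
\end{proof}

\end{document}
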